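\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fbal}{f_{\mathsf{bal}}}

\title{A Short Disproof of the Neighborhood Conjecture\\ with Tight Bounds for SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gebauer disproved Beck's Neighborhood Conjecture and constructed, for infinitely many $n$, an $n$-uniform hypergraph with maximum degree at most $\frac{63}{64}\cdot\frac{2^{n-1}}{n}$ on which Maker wins the Maker/Breaker game. She deduced that there are unsatisfiable $k$-CNF formulas with $O(\frac{2^k}{k})$ occurrences per variable. Gebauer, Szab\'o and Tardos later found the optimal constant for these formulas. Both proofs depend on intricate constructions of binary trees.

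We obtain these results from one explicit tree: on each level every $q$-th node is a leaf, and $q$ drops by one after every $n$ levels. The analysis takes less than a page and needs no divisibility assumption. It gives a Maker's win with maximum degree at most $\left(\frac{2}{e}+O(\frac{\log n}{n})\right)\frac{2^{n-1}}{n}$ and an unsatisfiable $k$-CNF formula with at most $\left(\frac{2}{e}+O(\frac{\log k}{k})\right)\frac{2^k}{k}$ occurrences per variable. The previous error term was $O(\frac{1}{\sqrt{k}})$.
\end{abstract}

\section{Introduction}

A hypergraph is \emph{$n$-uniform} if each of its hyperedges has $n$ vertices. In the \emph{Maker/Breaker game} on a finite hypergraph the two players alternately claim free vertices, and Maker moves first. Maker wins if he ends up owning a whole hyperedge, and Breaker wins otherwise. In a \emph{pairing strategy} Maker makes an opening move, splits the other vertices into pairs (leaving at most one over), and answers each move of Breaker by claiming its partner. The \emph{degree} of a vertex is the number of hyperedges through it. The \emph{neighborhood} of a hyperedge consists of the other hyperedges that meet it.

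Erd\H{o}s and Selfridge \cite{ES} proved that Breaker wins on every $n$-uniform hypergraph with fewer than $2^{n-1}$ hyperedges. In analogy with the Lov\'asz Local Lemma \cite{EL}, Beck asked whether a local hypothesis is enough.

\medskip\noindent
\textbf{Neighborhood Conjecture} (Open Problem 9.1(a), \cite{B}) Breaker wins on every $n$-uniform hypergraph whose neighborhoods all have size less than $2^{n-1}$.

\medskip\noindent
Gebauer refuted the conjecture and showed that even a small maximum degree does not save Breaker.

\begin{theo}[Gebauer {\cite[Theorems 1.1--1.3]{G}}]\label{theo:G}
Maker has a winning pairing strategy on some $n$-uniform hypergraph with
\begin{itemize}
\item[(i)] maximum neighborhood size $3\cdot 2^{n-3}$, for every $n\ge3$;
\item[(ii)] maximum degree at most $\frac{2^{n-1}}{cn}$, whenever $c\in\{1,\frac{64}{63}\}$ and $cn$ is a sufficiently large power of $2$.
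\end{itemize}
\end{theo}

The difficult part is (ii). Its proof in \cite{G} assembles a binary tree through a chain of reductions between distance sequences, with several case distinctions. The short argument also given there \cite[Theorem 1.4]{G} reaches only degree $\frac{2^{n+2}}{n}$. Gebauer, Szab\'o and Tardos \cite{GST} lowered the degree to $\left(\frac2e+O(\frac1{\sqrt n})\right)\frac{2^{n-1}}{n}$. Their trees come from discretizing the solution of a differential equation.

We give a direct proof of a bound that is stronger than both. For $n\ge256$ let
\[
D(n):=2^n\left(\frac{1}{e\,(n-4\log n-3)}+\frac{4}{n^2}\right).
\]
The ratio $nD(n)/2^n$ decreases with $n$, and at $n=256$ it equals $\frac{256}{221e}+\frac1{64}<0.45$. Hence
\begin{equation}\label{eq:D}
D(n)=\left(\frac2e+O\Big(\frac{\log n}{n}\Big)\right)\frac{2^{n-1}}{n}
\qquad\text{and}\qquad
D(n)<\frac{9}{10}\cdot\frac{2^{n-1}}{n}.
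\end{equation}

\begin{theo}\label{theo:main}
Maker has a winning pairing strategy on some $n$-uniform hypergraph with
\begin{itemize}
\item[(i)] maximum neighborhood size at most $(n-1)D(n-1)=\left(\frac1e+O(\frac{\log n}{n})\right)2^{n-1}$, for every $n\ge257$;
\item[(ii)] maximum degree at most $D(n)$, for every $n\ge256$.
\end{itemize}
\end{theo}

By \eqref{eq:D}, this contains Theorem \ref{theo:G}(ii) and improves Theorem \ref{theo:G}(i) for $n\ge257$. To cover the remaining $n$ as well, we include the short verification of Gebauer's example for part (i).

The idea is as follows. We need a binary tree whose leaves are all deep and in which no node has many leaves within $n$ levels below it. Suppose that on each level a small fraction $p$ of the nodes are leaves, evenly spaced. Then a node has roughly $2^n p(1-p)^n$ leaves in that range, which is at most $\frac{2^n}{en}$ \emph{whatever the value of $p$}. So nothing stops us from raising $p$ slowly from $0$ to $1$, and at $p=1$ the tree ends.

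The passage from trees to games and formulas is due to Gebauer \cite{G}, and our way of counting neighborhoods follows \cite{G,GST}. Evenly spaced leaves already occur in the two simpler examples of \cite{G}. The maximum of $p(1-p)^n$ is also the source of the constant $e$ in the Local Lemma and in Shearer's proof of its sharpness \cite{Sh}. Our contribution is the tree with slowly changing spacing and its analysis, which we have not found in the literature.

\paragraph{Connection to SAT}
A \emph{$k$-CNF formula} is a conjunction of clauses, each consisting of $k$ literals of distinct variables. It is a \emph{$(k,s)$-CNF formula} if no variable occurs in more than $s$ clauses, and a \emph{balanced} one if no literal occurs in more than $\frac s2$ clauses. Let $f(k)$ be the largest $s$ for which all $(k,s)$-CNF formulas are satisfiable, and define $\fbal(k)\ge f(k)$ likewise for balanced formulas. Let $l(k)$ be the largest integer such that a $k$-CNF formula is satisfiable whenever each clause shares a variable with at most $l(k)$ others.

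Kratochv\'il, Savick\'y and Tuza \cite{KST} proved $f(k)\ge\lfloor\frac{2^k}{ek}\rfloor$, and Hoory and Szeider \cite{HS} proved $f(k)=O(\frac{2^k\log k}{k})$. Gebauer \cite{G} removed the logarithm. She obtained $\fbal(k)<\frac{2^{k+1}}{k}$ for all large $k$, and $\fbal(k)<\frac{2^k}{ck}$ and $l(k)<\frac{2^{k-1}}{c}$ for $c$ and $k$ as in Theorem \ref{theo:G}(ii).\footnote{Theorem 1.12(i) of \cite{G} prints $2^{k-1}$ in place of $2^k$ in the bound on $f(k)$. This is a misprint, since it would contradict \eqref{eq:lower}.} The best known asymptotic lower bounds are
\begin{equation}\label{eq:lower}
f(k)\ge\left\lfloor\frac{2^{k+1}}{e(k+1)}\right\rfloor
\qquad\text{and}\qquad
l(k)\ge\left\lfloor\frac{2^k}{e}\right\rfloor-1,
\end{equation}
see \cite[Theorem 1.1 and (1.1)]{GST}. In \cite{GST} both are matched up to a factor $1+O(\frac1{\sqrt k})$. Our tree gives the following.

\begin{theo}\label{theo:sat}
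For every $k\ge256$ we have $f(k)\le\fbal(k)<2D(k)$ and $l(k)<kD(k)$.
\end{theo}

By \eqref{eq:D}, this implies the bounds of Gebauer just quoted. Combined with \eqref{eq:lower}, which we use nowhere else, it sharpens the estimates of \cite{GST}.

\begin{coro}
Both $f(k)$ and $\fbal(k)$ are $\left(\frac2e+O(\frac{\log k}{k})\right)\frac{2^k}{k}$, and $l(k)=\left(\frac1e+O(\frac{\log k}{k})\right)2^k$.
\end{coro}

\paragraph{Notation}
Logarithms have base $2$. A \emph{binary tree} is a finite rooted tree in which each node is either a leaf or has a left and a right child; these two are \emph{siblings}. The nodes of depth $t$ form \emph{level} $t$, which is ordered from left to right. The root has depth $0$, and every node counts as its own descendant. We write $d_n(v)$ for the number of leaves that are descendants of $v$ at distance at most $n-1$.

Let $T$ be a binary tree whose leaves all have depth at least $n-1$. The hypergraph $\cH_T(n)$ has the nodes of $T$ as vertices. It has one hyperedge for each leaf $w$, consisting of the last $n$ nodes of the path from the root to $w$.

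A sequence of \emph{periods} $q_0,q_1,\dots,q_L\in\{1,2,\dots\}\cup\{\infty\}$ with $q_L=1$ defines a binary tree, level by level from the root:
\begin{quote}
Number the nodes of level $t$ from left to right by $1,2,3,\dots$. Those whose number is a multiple of $q_t$ are leaves. Each of the others gets two children.
\end{quote}
A level of period $\infty$ has no leaves. Since $q_L=1$, the tree is finite.

\paragraph{Organization of this paper}
Section \ref{sec:counter} relates trees to the game and verifies Theorem \ref{theo:G}(i). Section \ref{sec:degree} contains our construction and the proof of Theorem \ref{theo:main}. In Section \ref{sec:sat} we deduce Theorem \ref{theo:sat}.

\section{Counterexamples from binary trees}\label{sec:counter}

\begin{obse}[\cite{G,GST}]\label{obse:game}
Let $T$ be a binary tree whose leaves all have depth at least $n-1$. Then in $\cH_T(n)$
\begin{itemize}
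\item[(i)] Maker has a winning pairing strategy,
\item[(ii)] the degree of a vertex $v$ is $d_n(v)$, and
\item[(iii)] every neighborhood has size at most $(n-1)\max_v d_{n-1}(v)$.
\end{itemize}
\end{obse}

\begin{proof}
Maker claims the root and pairs siblings. At the end he owns a child of every non-leaf node. So he owns a path from the root to a leaf, and this path contains a hyperedge. This proves (i), and (ii) holds by definition.

For (iii), let $v_0,\dots,v_{n-1}$ be a hyperedge, listed from the top, and let $A$ be another hyperedge meeting it. Their lowest common node is $v_{i-1}$ for some $1\le i\le n-1$, and $A$ continues through the sibling $v_i'$ of $v_i$. The leaf of $A$ is then a descendant of $v_i'$ at distance at most $n-2$. So for each $i$ there are at most $d_{n-1}(v_i')$ choices of $A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:G}(i)]
Up to the order of siblings, Gebauer's tree $T$ has periods $q_{n-1}=q_{2n-3}=2$ and $q_{3n-5}=1$, all other periods being $\infty$. The hyperedges of $\cH_T(n)$ start at the non-leaf nodes of levels $0$, $n-2$ and $2n-4$. Such a node starts $2^{n-2}$, $2^{n-3}$ and $2^{n-2}$ hyperedges, respectively. Unless it is the root, it lies in exactly one further hyperedge, which ends at its right child. Two hyperedges meet exactly when one contains the start of the other. So the neighborhood sizes of the three kinds of hyperedges are
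\[
(2^{n-2}-1)+2^{n-3},\qquad 1+(2^{n-3}-1)+2^{n-2},\qquad 1+(2^{n-2}-1).
\]
The largest is $3\cdot2^{n-3}$, and Maker wins by Observation \ref{obse:game}(i).
\end{proof}

\section{A Maker's win with small maximum degree}\label{sec:degree}

Theorem \ref{theo:main} follows by applying Observation \ref{obse:game} to $\cH_{T_{n-1}}(n)$ for part (i) and to $\cH_{T_n}(n)$ for part (ii), where $T_n$ is the tree of the next lemma.

\begin{lemm}\label{lemm:tree}
For every $n\ge256$ there is a binary tree $T_n$ in which every leaf has depth at least $n$ and every node $v$ satisfies $d_n(v)\le D(n)$.
\end{lemm}

\begin{proof}
Let $T_n$ be the tree with periods
\[
q_t=2^n-\lfloor t/n\rfloor\qquad\text{for } 0\le t\le n(2^n-1).
\]
The first $n$ levels have period $2^n$ and fewer than $2^n$ nodes each, so they contain no leaf.

Fix a node $v$. For $0\le j\le n-1$ let $a_j$ be the number of descendants of $v$ at distance $j$, and let $b_j$ be the number of leaves among them. Then $a_0=1$ and $a_{j+1}=2(a_j-b_j)$. All these nodes lie within $n$ consecutive levels, so there is an integer $q\ge1$ such that each of their levels has period $q$ or $q+1$. Moreover, the descendants of $v$ on any one level are numbered consecutively. Therefore
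\begin{equation}\label{eq:count}
\frac{a_j}{q+1}-1\;\le\; b_j\;\le\;\frac{a_j}{q}+1 .
\end{equation}

We use the left inequality to bound the number of descendants. Put $p=\frac1{q+1}$ and $x_j=a_j/2^j$. Then
\[
1=x_0\ge x_1\ge\dots\ge x_{n-1}
\qquad\text{and}\qquad
x_{j+1}\le(1-p)\,x_j+2^{-j}.
\]
Let $h=\lceil2\log n\rceil$ and $m=n-2h-1$, so that $m\ge n-4\log n-3>0$. Starting from $x_h\le1$ and applying the recursion for $j=h,\dots,n-h-1$, we get
\[
x_{n-h}\le(1-p)^{m+1}+2\cdot2^{-h}.
\]
Now $a_j\le2^j$ for $j<n-h$, and $a_j\le2^jx_{n-h}$ for $j\ge n-h$. Since $2^{-h}\le n^{-2}$, summing gives
\[
\sum_{j=0}^{n-1}a_j\;\le\;2^{n-h}+2^nx_{n-h}\;\le\;2^n\left((1-p)^{m+1}+\frac3{n^2}\right).
\]

The right inequality of \eqref{eq:count}, together with $\frac{1-p}{q}=p$ and $q\ge1$, now yields
\[
d_n(v)=\sum_{j=0}^{n-1}b_j\;\le\;n+\frac1q\sum_{j=0}^{n-1}a_j\;\le\;n+2^n\left(p(1-p)^m+\frac3{n^2}\right).
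\]
Finally, $p(1-p)^m\le pe^{-pm}\le\frac1{em}$ and $n\le\frac{2^n}{n^2}$. Hence $d_n(v)\le D(n)$.
\end{proof}

\section{Unsatisfiable $k$-CNF formulas with few occurrences per variable}\label{sec:sat}

\begin{proof}[Proof of Theorem \ref{theo:sat}]
We use the translation from \cite{G}. For each non-leaf node $u$ of $T_k$ take a variable $y_u$, and label the two children of $u$ with $y_u$ and $\bar y_u$. Every leaf has depth at least $k$, so no hyperedge of $\cH_{T_k}(k)$ contains the root. The labels of a hyperedge therefore form a clause on $k$ distinct variables. Let $F$ be the conjunction of these clauses.

Given any assignment, walk down from the root, always moving to the child whose label is false. The clause of the leaf we reach is violated, so $F$ is unsatisfiable. By Lemma \ref{lemm:tree} each literal occurs in at most $\lfloor D(k)\rfloor$ clauses. Thus $F$ is a balanced $(k,2\lfloor D(k)\rfloor)$-CNF formula, and $\fbal(k)<2D(k)$.

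Suppose that two distinct clauses share a variable $y_u$. The paths from the root to their leaves part at a node $z$, which is a descendant of $u$. Then one clause contains $y_z$ and the other contains $\bar y_z$. So every neighbor of a clause contains the negation of one of its $k$ literals. Each clause therefore has at most $kD(k)$ neighbors, and $l(k)<kD(k)$.
\end{proof}

In the terminology of \cite{GST}, $T_k$ is a $(k,\lfloor2D(k)\rfloor)$-tree, because $d_{k+1}(u)=d_k(u')+d_k(u'')$ for a node $u$ with children $u'$ and $u''$. It can thus also be used in their applications to the class MU(1), the European Tenure Game and searching with lies. The tree has height $k(2^k-1)$, and we have made no attempt to keep it small.

\begin{thebibliography}{9}

\bibitem{B} J.~Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{EL} P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

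\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{G} H.~Gebauer, Disproof of the Neighborhood Conjecture with implications to SAT, arXiv:0904.2541 (2009). Theorem numbers refer to this preprint. Journal version: \emph{Combinatorica} 32 (2012), 573--587.

\bibitem{GST} H.~Gebauer, T.~Szab\'o and G.~Tardos, The Local Lemma is asymptotically tight for SAT, \emph{J. ACM} 63 (2016), Article 43. Numbering refers to arXiv:1006.0744.

\bibitem{HS} S.~Hoory and S.~Szeider, A note on unsatisfiable $k$-CNF formulas with few occurrences per variable, \emph{SIAM J. Discrete Math.} 20 (2006), 523--528.

\bibitem{KST} J.~Kratochv\'il, P.~Savick\'y and Z.~Tuza, One more occurrence of variables makes satisfiability jump from trivial to NP-complete, \emph{SIAM J. Comput.} 22 (1993), 203--210.

\bibitem{Sh} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica} 5 (1985), 241--245.

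\end{thebibliography}

\end{document}
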